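\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem,hyperref}

\setlist[enumerate,1]{label={\arabic*.}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bu}{\mathfrak{u}}
\newcommand{\bv}{\mathfrak{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\innerprod}[1]{\left\langle #1 \right\rangle}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\wbar}[1]{\overline{#1}}
\newcommand{\wtilde}[1]{\widetilde{#1}}
\renewcommand{\Re}{\operatorname{Re}}
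\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Higher weight cusp forms on $GL(3)$]{Higher weight cusp forms on $GL(3)$:\\A short proof of the spectral expansion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Buttcane's explicit spectral expansion for the cuspidal part of $L^2(SL(3,\Z)\backslash PSL(3,\R))$, and of the classification of minimal-weight forms on which it rests.
The argument uses neither the unitary dual of $GL(3,\R)$ nor explicit formulas for the raising and lowering operators.
It also proves the bound $\frac{1}{2}$ for the complementary series, which the original proof takes as an input.
The main tool is a pair of operators on the tensor product with $\C^3$: each satisfies a cubic equation given by the spectral parameters, while their sum depends only on the $SO(3,\R)$-types.
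\end{abstract}

\maketitle

\section{Introduction}

In the papers \cite{PartI,PartII}, Buttcane made the spectral decomposition of $L^2(SL(3,\Z)\backslash PSL(3,\R))$ explicit at every $K$-type, where $K=SO(3,\R)$.
The main result of \cite{PartII} treats the cusp forms and comes in two parts.
Theorem 3 of that paper determines the spectral parameters and Whittaker functions of the forms of minimal weight, and theorem 6 expands an arbitrary cusp form in matrix-valued series built from their Fourier coefficients.
Our goal is a simpler proof of both; they appear below as theorems \ref{thm:Class} and \ref{thm:Expand}.

The original proof computes five raising and lowering operators in the basis of Wigner functions; related formulas are in \cite{Miyagk,ButtMiller}.
It solves the resulting recursions case by case, follows the solutions through the intertwining operators, decides which Jacquet integrals vanish with the help of a Mellin-Barnes evaluation, and reaches the higher weights by a double induction.
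One can instead quote the unitary dual \cite{Vahu,Speh,VoganDual} and the description of the generic representations \cite{VoganGK} (see \cite[section 2.1]{HIM}), but this only moves the classification into those papers.

We proceed by tensoring a $(\g,K)$-module $M$ with $\C^3$.
The Lie algebra acts on $\C^3$ in two ways, by the standard representation and by its dual, and these agree on $K$.
The two Casimir operators give endomorphisms $A$ and $B$ of $M\otimes\C^3$ with three properties:
\begin{enumerate}
\item If $M$ has spectral parameters $\mu$, the eigenvalues of $A$ are among the $\mu_j$ and those of $B$ are among the $-\mu_j$.
\item The sum $A+B$ is determined by the action of $K$.
\item If $M$ is unitary, then $B$ is the adjoint of $A$.
\end{enumerate}
When $M$ has minimal $K$-type $d\ge1$, the sum $A+B$ is the scalar $1-d$ on the $K$-type $d-1$ of $M\otimes\C^3$, so two of the spectral parameters differ by $d-1$.
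This observation yields all of the irreducibility we need, and with the third property it locates the spectral parameters.
A positivity argument shows that for $d\ge2$, a single eigenvalue of $A$ determines the module.
The expansion is then the Peter-Weyl theorem, transported to $\Gamma\backslash G$.

Several of the ingredients are old.
The first property is the characteristic identity of Bracken and Green \cite{BG,Green}; see also \cite{Kostant}.
Ciubotaru and Trapa \cite{CT1,CT2} use such operators on tensor products with the standard representation to pass from Harish-Chandra modules to Hecke algebra modules, and our use of the third property is analogous to Parthasarathy's Dirac inequality.
First-order equations at the minimal $K$-type, as in lemma \ref{lem:Minimal}, are used by Miyazaki \cite{MiyaWhitt} to compute Whittaker functions.
The principle that a minimal $K$-type constrains the infinitesimal character and occurs only once is Vogan's \cite{VoganLKT}, and section \ref{sect:GoingUp} is in the spirit of the work of Schmid and of Hotta and Parthasarathy \cite{HP} on the discrete series.
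What we contribute is the way these ideas are combined into a direct proof.

The results we quote are general theorems of the subject, collected in theorem \ref{thm:ext}; nothing proved in \cite{PartII} is used.
That paper also gives Mellin-Barnes integrals for the Whittaker functions and alternative descriptions of minimality (its theorem 5 and proposition 2).
We do not need these and do not reprove them.

\section{Some notation and background}

We mostly follow \cite{PartII}.
Let $G=GL(3,\R)/\R^\times=GL(3,\R)^+/\R^+$ and $\Gamma=SL(3,\Z)$.
Let $U$ be the upper unipotent group, $Y^+$ the group of matrices $y=\diag\{y_1y_2,y_1,1\}$ with $y_i>0$, and $V$ the group of the four diagonal matrices in $K$.
We embed $SL(2,\R)$ in the upper left corner of $G$, and write $w_l$ for the antidiagonal matrix with entries $-1$.
For $u\in U(\R)$ and diagonal $a$, put
\[ \psi_n(u)=e^{2\pi i(n_1u_{2,3}+n_2u_{1,2})}, \qquad p_\mu(a)=\abs{a_1}^{\mu_1}\abs{a_2}^{\mu_2}\abs{a_3}^{\mu_3}, \qquad \rho=(1,0,-1). \]
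The character $\chi_{\varepsilon_1,\varepsilon_2}$ of $V$ has the value $\varepsilon_1$ at $\diag\{-1,-1,1\}$ and $\varepsilon_2$ at $\diag\{1,-1,-1\}$.
The non-trivial characters are the diagonal entries $\chi_j(v)=v_{j,j}$, and $\chi_3=\chi_{+,-}$.

The Wigner matrix $\cD^d$ is the irreducible unitary representation of $K$ on the space $\tau_d$ of column vectors indexed by $-d,\ldots,d$.
We use only two of its values:
\[ \cD^d_{m',m}\paren{\begin{smallmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{smallmatrix}}=e^{-im\theta}\delta_{m'=m}, \qquad \cD^d_{m',m}(\diag\{1,-1,-1\})=(-1)^d\delta_{m'=-m}. \]
A single subscript on a matrix denotes a row.
Let $\bv^d_m$ be the rows of the identity matrix, and set
\[ \bu^{d,\pm}_m=\tfrac12\paren{\bv^d_m\pm(-1)^d\bv^d_{-m}}, \qquad \Sigma^d_\chi=\tfrac14\sum_{v\in V}\chi(v)\cD^d(v). \]
For $\chi=\chi_{\varepsilon_1,\varepsilon_2}$, row $m$ of the orthogonal projection $\Sigma^d_\chi$ is $\bu^{d,\varepsilon_2}_m$ if $(-1)^m=\varepsilon_1$, and zero otherwise.

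Let $\g=\mathfrak{gl}(3,\C)$, with matrix units $E_{i,j}$ and enveloping algebra $\cU(\g)$.
It acts on functions by right differentiation, and the identity matrix acts by zero on functions on $G$.
The symmetric matrices of trace zero form a representation $\p\cong\tau_2$ of $K$.
By a module we mean a $(\g,K)$-module $M$.
We write $M(d)$ for its $\tau_d$-isotypic part, and call the least $d$ with $M(d)\ne0$ its minimal $K$-type.

For any $\mu\in\C^3$, the principal series $\cP_{\mu,\chi}$ is the module of smooth, $K$-finite functions on $GL(3,\R)^+$ with
\begin{equation}
\label{eq:PS}
	h(uavg)=p_{\rho+\mu}(a)\chi(v)h(g)
\end{equation}
for $u\in U(\R)$, $v\in V$ and $a$ positive diagonal.
It is spanned by the entries of the matrices $\Sigma^d_\chi I^d(\cdot,\mu)$, $d\ge0$, where $I^d(uak,\mu)=p_{\rho+\mu}(a)\cD^d(k)$.
The center of $\cU(\g)$ acts on it by a character which is independent of $\chi$ and determines $\mu$ up to permutation.
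Unless we say otherwise, $\mu_1+\mu_2+\mu_3=0$, so these are functions on $G$.
The pairing $(h,h')_K=\int_K h\wbar{h'}\,dk$ between $\cP_{\mu,\chi}$ and $\cP_{-\wbar{\mu},\chi}$ is invariant; here $dk$ has mass one.

The Jacquet integral and the Jacquet-Whittaker function are
\begin{align*}
	\cJ_\mu h(g)&=\int_{U(\R)}h(w_lug)\wbar{\psi_{1,1}(u)}\,du, \\
	W^d(g,\mu,\psi_n)&=\int_{U(\R)}I^d(w_lug,\mu)\wbar{\psi_n(u)}\,du,
\end{align*}
and we abbreviate $W^d(g,\mu)=W^d(g,\mu,\psi_{1,1})$.
If $n_1n_2\ne0$, conjugating $u$ by $\tilde{n}=\diag\{n_1n_2,n_1,1\}$ gives
\begin{equation}
\label{eq:nShift}
	\Sigma^d_\chi W^d(g,\mu,\psi_n)=\pm\abs{n_1}^{\mu_1-1}\abs{n_2}^{-\mu_3-1}\,\Sigma^d_\chi W^d(\tilde{n}g,\mu),
\end{equation}
with the plus sign when $n\in\N^2$.

\section{The main results}

The Fourier coefficients of a function $\phi$ on $\Gamma\backslash G$ are
\[ \phi_n(g)=\int_{U(\Z)\backslash U(\R)}\phi(ug)\wbar{\psi_n(u)}\,du, \qquad n\in\Z^2, \]
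and $\phi$ is cuspidal if $\phi_n=0$ whenever $n_1n_2=0$.
Let $\cA$ be the space of smooth cuspidal functions of uniform moderate growth: for some $r$, we have $X\phi(g)\ll_X\|g\|^r$ for all $X\in\cU(\g)$.
Let $\cA^d$ be the space of row vectors $\phi$ with entries in $\cA$ and $\phi(gk)=\phi(g)\cD^d(k)$, with inner product $\innerprod{\phi,\phi'}=\int_{\Gamma\backslash G}\phi\,\wbar{\phi'}^Tdg$.
Let $\cA^d_\mu$ be the subspace on which the center of $\cU(\g)$ acts as it does on $\cP_{\mu,\chi}$.
Lastly, let $\cW_n$ be the space of smooth functions of moderate growth on $G$ with $W(ug)=\psi_n(u)W(g)$.

We take the following as known.
\begin{thm}
\label{thm:ext} \
\begin{enumerate}
\item The space $L^2_{\mathrm{cusp}}(\Gamma\backslash G)$ is a Hilbert direct sum of irreducible representations.
The $K$-finite vectors of each form an irreducible module contained in $\cA$.
The elements of $\cA$ are bounded, and each $\cA^d_\mu$ is finite-dimensional.

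\item Every $\phi\in\cA$ has the absolutely convergent expansion
\[ \phi(g)=\sum_{\gamma}\sum_{v\in V}\sum_{n\in\N^2}\phi_n(\gamma vg), \]
where $\gamma$ runs over $\left\{\pm\paren{\begin{smallmatrix}1&*\\0&1\end{smallmatrix}}\right\}\backslash SL(2,\Z)$.

\item Every irreducible module is a subquotient of a principal series.
The composition factors of $\cP_{\mu,\chi}$ do not change when one permutation is applied both to the coordinates of $\mu$ and to the characters $\chi_1,\chi_2,\chi_3$.

\item For smooth $h$ satisfying \eqref{eq:PS}, the integral $\cJ_\mu h$ converges absolutely on $\Re\mu_1>\Re\mu_2>\Re\mu_3$, and with $h|_K$ fixed, it extends to an entire function of $\mu$.
For every $\mu$, the extension is continuous in $h|_K\in C^\infty(K)$, commutes with right translation, and lies in $\cW_{1,1}$.
Moreover,
\begin{equation}
\label{eq:FE}
\begin{gathered}
	W^d_m(g,(\mu_2,\mu_1,\mu_3))=\gamma_m(\mu_1-\mu_2)W^d_m(g,\mu), \\
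	\gamma_m(s)=\pi^{-s}\,\Gamma\paren{\tfrac{1-m+s}{2}}\big/\,\Gamma\paren{\tfrac{1-m-s}{2}}.
\end{gathered}
\end{equation}

\item If $n_1n_2\ne0$, the homomorphisms from an irreducible module to $\cW_n$ form a space of dimension at most one.
\end{enumerate}
\end{thm}
Part 1 is in \cite{GGPS} and \cite[chapter I]{HC}, and part 2 is the expansion of Piatetski-Shapiro and Shalika \cite{Shalika}.
Part 3 is Harish-Chandra's subquotient theorem with the Weyl invariance of induced characters \cite[section 4.1]{VoganBook}.
Part 4 is due to Jacquet \cite{Jacquet} and Wallach \cite[chapter 15]{WallachII}; the functional equation in this normalization is in \cite[proposition 3.3]{PartI}.
Part 5 is the multiplicity one theorem \cite{Shalika,WallachAsymp}, as stated in \cite[section 1.3]{HIM}.
We fix a decomposition as in part 1 and refer to its irreducible modules as the \textit{cuspidal modules}.

\subsection{The minimal-weight forms}
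We identify $\phi\in\cA^d$ with the $K$-map $\xi\mapsto\phi\,\xi$ from $\tau_d$ to $\cA$.
More generally, let $M$ be a module on which the identity matrix acts by zero.
A $K$-map $\phi:\tau_d\to M$ gives a $K$-map
\[ m_\phi:\p\otimes\tau_d=\bigoplus_{\ell=\abs{d-2}}^{d+2}\tau_\ell\longrightarrow M, \qquad X\otimes\xi\mapsto X\phi(\xi). \]
Let $Y^j\phi$ be its restriction to $\tau_{d+j}$, or zero if there is no such summand.
Up to non-zero constants, these are the operators $Y^j$ of \cite{PartII}.
As in that paper, we call $\phi\ne0$ \textit{minimal}, of weight $d$, if $Y^{-1}\phi=0$, $Y^{-2}\phi=0$ and $Y^0\phi\in\C\phi$.
Let $\cA^{d*}_\mu$ be the set of minimal forms in $\cA^d_\mu$.

We say that $\mu$ is \textit{standard} for the weight $d_0$ if, with $x$ and $t$ real,
\begin{align*}
	&\Re\mu=0 \quad\text{or}\quad \mu=(x+it,-x+it,-2it),\ \abs{x}<\tfrac12, && \text{when } d_0\le1, \\
	&\mu=\paren{\tfrac{d_0-1}{2}+it,-\tfrac{d_0-1}{2}+it,-2it}, && \text{when } d_0\ge2.
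\end{align*}
To each weight $d_0$ we attach a character $\chi$, an integer $\kappa$, and the vector $\ff$ which is row $\kappa$ of $\Sigma^{d_0}_\chi$:
\begin{equation}
\label{eq:Table}
\begin{array}{c|ccc}
	d_0&\chi&\kappa&\ff\\ \hline
	0&\chi_{+,+}&0&1\\
	1&\chi_{+,-}&0&\bu^{1,-}_0\\
	\ge2&\chi_{(-1)^{d_0},+}&d_0&\bu^{d_0,+}_{d_0}
\end{array}
\end{equation}
In section \ref{sect:ClassProof}, we prove
\begin{thm}
\label{thm:Class}
Let $\Phi\in\cA^{d_0*}_\mu$.
The coordinates of $\mu$ can be ordered so that $\mu$ is standard for $d_0$ and every Fourier coefficient $\Phi_n$ is a multiple of $\ff\,W^{d_0}(\cdot,\mu,\psi_n)$.
\end{thm}

\subsection{The full spectral expansion}
For $\Phi$ and $\mu$ as in theorem \ref{thm:Class}, we use \eqref{eq:nShift} to write $\Phi_n(g)=c_\Phi(n)\,\ff\,W^{d_0}(\tilde{n}g,\mu)$.
For every $d\ge0$, define
\begin{align*}
	\Phi^d(g)&=\sum_\gamma\sum_{v\in V}\sum_{n\in\N^2}c_\Phi(n)\,\Sigma^d_\chi W^d(\tilde{n}\gamma vg,\mu), \\
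	\wtilde{\Phi}^d(g)&=\sum_\gamma\sum_{v\in V}\sum_{n\in\N^2}c_\Phi(n)\,\Sigma^d_\chi W^d(\tilde{n}\gamma vg,-\wbar{\mu}).
\end{align*}
(In \cite{PartII}, these series are written with $W^d(\cdot,\cdot,\psi_n)$.
In that notation, \eqref{eq:nShift} shows that the coefficients of the second are $n_1^{2\Re\mu_1}$ times those of the first.
This scaling is forced if $\ff\,\wtilde{\Phi}^{d_0}$ is to be proportional to $\Phi$, as it is there.)
By lemma \ref{lem:Whitt} below, $\ff\,\wtilde{\Phi}^{d_0}$ is a positive multiple of $\Phi$, so we may scale $\Phi$ to satisfy
\begin{equation}
\label{eq:Norm}
	\bigl\langle\Phi,\ff\,\wtilde{\Phi}^{d_0}\bigr\rangle=\ff\,\ff^T=\begin{cases}1&\text{if }d_0\le1,\\ \frac12&\text{if }d_0\ge2.\end{cases}
\end{equation}

For each $d_0$ and each $\mu$ up to permutation, choose an orthogonal basis of the span of $\cA^{d_0*}_\mu$ consisting of minimal forms normalized by \eqref{eq:Norm}; we will see that this is possible.
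Let $\cS_3$ be the union of these bases.
In section \ref{sect:ExpandProof}, we prove
\begin{thm}
\label{thm:Expand}
For $f\in L^2_{\mathrm{cusp}}(\Gamma\backslash G)$, we have
\[ f(g)=\sum_{\Phi\in\cS_3}\sum_{d=0}^\infty(2d+1)\Tr\paren{\Phi^d(g)\int_{\Gamma\backslash G}f(g')\wbar{\wtilde{\Phi}^d(g')}^Tdg'} \]
in the $L^2$ sense.
For $f\in\cA$, the series converges absolutely and locally uniformly.
\end{thm}
The proof shows that the term $(\Phi,d)$ is the orthogonal projection of $f$ onto the $\tau_d$-isotypic part of the module generated by $\Phi$.
It also shows that $\wtilde{\Phi}^d=0$ for $d<d_0$, and that the rows $\abs{m}<\kappa$ of $\Phi^d$ are multiplied by zero in the trace, so they may be ignored.

\section{The principal series and their Whittaker functions}

The description of the rows of $\Sigma^0_\chi$ and $\Sigma^1_\chi$ gives
\begin{equation}
\label{eq:SmallTypes}
	\cP_{\mu,\chi}(0)\oplus\cP_{\mu,\chi}(1)\cong\begin{cases}\tau_0&\text{if $\chi$ is trivial},\\ \tau_1&\text{otherwise},\end{cases}
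\end{equation}
for all $\mu\in\C^3$.
We also need the restriction of $I^d$ to $SL(2,\R)$.
Every $g\in G$ can be written as $bs_0k$ with $b=\paren{\begin{smallmatrix}rI_2&*\\0&1\end{smallmatrix}}$, $r>0$, $s_0\in SL(2,\R)$ and $k\in K$.
For $s\in SL(2,\R)$, the Iwasawa decomposition of $ss_0$ gives
\begin{equation}
\label{eq:SL2}
	I^d_m(sg,\mu)=\abs{z}^{-1-\mu_1+\mu_2}\paren{z/\abs{z}}^{-m}I^d_m(bk,\mu), \qquad z=(ss_0)_{2,2}+i(ss_0)_{2,1}.
\end{equation}

Now let $\mu$ be standard for $d_0$, with $\chi,\kappa,\ff$ as in \eqref{eq:Table}.
Let $R=R_{d_0,\mu}\subset\cP_{\mu,\chi}$ be spanned by the entries in the rows $\abs{m}\ge\kappa$ of the matrices $\Sigma^d_\chi I^d(\cdot,\mu)$.
Let $F\subset\cP_{-\wbar{\mu},\chi}$ be spanned by the entries in the rows $\abs{m}<\kappa$ of the matrices $\Sigma^d_\chi I^d(\cdot,-\wbar{\mu})$.
Each is the annihilator of the other under $(\cdot,\cdot)_K$.
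The smallest $K$-type in $R$ is $\tau_{d_0}$, which occurs once and is spanned by the entries of
\[ \phi_R=\ff\,I^{d_0}(\cdot,\mu). \]

\begin{lem}
\label{lem:Sub}
The spaces $R$ and $F$ are submodules.
\end{lem}
\begin{proof}
It suffices to treat $F$, and we may assume $\kappa\ge2$.
Only rows $m\equiv\kappa\pmod{2}$ occur, and at the parameter $-\wbar{\mu}$, the factor depending on $z$ in \eqref{eq:SL2} is $z^{(\kappa-2-m)/2}\,\wbar{z}^{(\kappa-2+m)/2}$.
Hence $h\in F$ if and only if, for every $g$, the function $s\mapsto h(sg)$ is a homogeneous polynomial of degree $\kappa-2$ in the bottom row of $s$.
This condition is preserved by right translation and differentiation.
\end{proof}

\begin{lem}
\label{lem:Whitt}
The map $\cJ_\mu$ is non-zero on $R$.
The map $\cJ_{-\wbar{\mu}}$ is non-zero on $\cP_{-\wbar{\mu},\chi}$ and vanishes on $F$.
The function $\ff\,W^{d_0}(\cdot,-\wbar{\mu})$ is a positive multiple of $\ff\,W^{d_0}(\cdot,\mu)$.
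\end{lem}
\begin{proof}
The Jacquet integral is non-zero on every principal series.
Indeed, we may take $h$ supported in the open Bruhat cell, with $u\mapsto h(w_lu)$ any compactly supported smooth function; the integral at $g=1$ then needs no continuation, and we approximate $h$ by $K$-finite functions.
For $d_0\le1$, only the last claim remains.
It is trivial if $\Re\mu=0$, and otherwise follows from \eqref{eq:FE}, since $\gamma_0(2x)>0$ for $\abs{x}<\frac12$.

Let $\kappa=d_0\ge2$ and consider only $m\equiv\kappa\pmod{2}$.
We claim that
\begin{equation}
\label{eq:HalfVanish}
	W^d_m(\cdot,\mu)=0 \qquad\text{for } m\ge\kappa.
\end{equation}
By continuation along the line $\mu_1-\mu_2=\kappa-1$, we may assume the integral converges absolutely, and we integrate first over $q=u_{2,3}$.
Since $w_lE_{2,3}w_l^{-1}=E_{2,1}$, equation \eqref{eq:SL2} with $s=\paren{\begin{smallmatrix}1&0\\q&1\end{smallmatrix}}$ makes the inner integral a multiple of
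\[ \int_{\R}z^{-(m+\kappa)/2}\,\wbar{z}^{(m-\kappa)/2}e^{-2\pi iq}\,dq. \]
Here $z$ is a linear function of $q$, whose zero is in the upper half-plane because $\det s_0>0$.
Closing the contour in the lower half-plane gives \eqref{eq:HalfVanish}.

At the point $\kappa-1$, the numerator of $\gamma_m$ has a pole for $m\ge\kappa$, and the denominator has one for $m\ge2-\kappa$.
So $\gamma_m(\kappa-1)$ is always finite, it is zero for $\abs{m}<\kappa$, and it is $\pi^{1-\kappa}\Gamma(\kappa)>0$ for $m=-\kappa$.
As $-\wbar{\mu}=(\mu_2,\mu_1,\mu_3)$, equations \eqref{eq:FE} and \eqref{eq:HalfVanish} give $\cJ_{-\wbar{\mu}}F=0$ and the last claim.
If $\cJ_\mu R$ were zero, then \eqref{eq:HalfVanish} would give $W^d_m(\cdot,\mu)=0$ for all $\abs{m}\ge\kappa$, and \eqref{eq:FE} would make $\cJ_{-\wbar{\mu}}$ zero on all of $\cP_{-\wbar{\mu},\chi}$.
\end{proof}

\section{The action of the $A$ and $B$ operators}

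Let $\be_1,\be_2,\be_3$ be the standard basis of $\C^3\cong\tau_1$.
For a module $M$, define endomorphisms of $M\otimes\C^3$ by
\[ A=1+\sum_{i,j}E_{i,j}\otimes E_{j,i}, \qquad B=1-\sum_{i,j}E_{i,j}\otimes E_{i,j}. \]
Both commute with $K$.
The operator $A$ commutes with $\g$, and so does $B$ if $X\in\g$ is instead made to act on $\C^3$ by $-X^T$.
When $M\subset\cA$, each $E_{i,j}$ is skew-adjoint on $M$, and therefore $B$ is the adjoint of $A$.

\subsection{The sum}
Put $L_{i,j}=E_{i,j}-E_{j,i}$.
The Laplacian $\Delta_K=-\sum_{i<j}L_{i,j}^2$ acts on $\tau_d$ by $d(d+1)$.
On a tensor product it acts by $\Delta_K\otimes1+1\otimes\Delta_K+2T$, where $T=-\sum_{i<j}L_{i,j}\otimes L_{i,j}$, so
\begin{equation}
\label{eq:T}
	2T=\ell(\ell+1)-r(r+1)-r'(r'+1) \qquad\text{on }\tau_\ell\subset\tau_r\otimes\tau_{r'}.
\end{equation}
From the definitions, $A+B=2+T$.
Thus on the $\tau_\ell$-isotypic part of $M(r)\otimes\C^3$,
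\begin{equation}
\label{eq:Sum}
	A+B=\begin{cases}-\ell&\text{if }r=\ell+1,\\ 1&\text{if }r=\ell,\\ \ell+1&\text{if }r=\ell-1.\end{cases}
\end{equation}

\subsection{The eigenvalues}
\begin{lem}
\label{lem:Cubic}
Let $M$ be a subquotient of $\cP_{\mu,\chi}$, for any $\mu\in\C^3$.
Then $M\otimes\C^3$ has an $A$-stable filtration by submodules with three successive quotients.
The $j$-th is a subquotient of $\cP_{\mu+\be_j,\chi\chi_j}$ on which $A=\mu_j$.
Moreover,
\[ \prod_{j=1}^3(A-\mu_j)=\prod_{j=1}^3(B+\mu_j)=0. \]
\end{lem}
\begin{proof}
We may assume $M=\cP_{\mu,\chi}$.
The Casimir element
\[ \Omega=\sum_{i,j}E_{i,j}E_{j,i}=\sum_iE_{i,i}^2-2(E_{1,1}-E_{3,3})+2\sum_{i<j}E_{i,j}E_{j,i} \]
acts on $M$ by $\mu\cdot\mu-2$, as one sees by evaluating at the identity, and on $\C^3$ by $3$.
So it acts on $M\otimes\C^3$ by $\mu\cdot\mu-1+2A$.

Regard an element $h$ of $M\otimes\C^3$ as a column of functions, and put $h^\natural(g)=gh(g)$.
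This turns the diagonal action into right translation.
Let $N_j$ be the submodule on which $h^\natural$ takes values in the span of $\be_1,\ldots,\be_j$.
The $j$-th coordinate of $h^\natural$ embeds $N_j/N_{j-1}$ in $\cP_{\mu+\be_j,\chi\chi_j}$.
There $\Omega=\mu\cdot\mu+2\mu_j-1$, which is to say $A=\mu_j$.

For $B$, use the dual action on $\C^3$, the function $(g^T)^{-1}h(g)$, and the basis in reverse order.
The parameters are then $\mu-\be_j$, and $B=-\mu_j$ on the corresponding quotient.
\end{proof}

\subsection{Minimality as an eigenvalue equation}
For $d\ge1$, fix a $K$-embedding $\iota:\tau_{d-1}\to\tau_d\otimes\C^3$; it is unique up to a scalar.
The rule $\phi\mapsto\phi^\flat=(\phi\otimes1)\iota$ is a bijection from $K$-maps $\tau_d\to M$ to $K$-maps $\tau_{d-1}\to M(d)\otimes\C^3$.

\begin{lem}
\label{lem:Minimal}
Suppose the identity matrix acts on $M$ by zero, and $d\ge1$.
A non-zero $K$-map $\phi:\tau_d\to M$ is minimal if and only if $A\phi^\flat=a\phi^\flat$ for a scalar $a=a(\phi)$.
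\end{lem}
\begin{proof}
By \eqref{eq:Sum}, the equation is equivalent to $(A-B)\phi^\flat=(2a+d-1)\phi^\flat$.
We have $A-B=\sum P_{i,j}\otimes E_{j,i}$, where $P_{i,j}\in\p$ is the trace-free part of $E_{i,j}+E_{j,i}$.
Write $\iota(\eta)=\sum\iota_i(\eta)\otimes\be_i$, and define $K$-maps on $\tau_{d-1}\otimes\C^3$ by
\[ \sigma(\eta\otimes\be_j)=\sum_iP_{i,j}\otimes\iota_i(\eta)\in\p\otimes\tau_d, \qquad \sigma_0(\eta\otimes\be_j)=\iota_j(\eta)\in\tau_d. \]
Comparing coefficients of $\be_j$, the equation becomes
\begin{equation}
\label{eq:sigma}
	m_\phi\,\sigma=(2a+d-1)\,\phi\,\sigma_0.
\end{equation}

The map $\sigma$ is injective.
To see this, realize $\tau_d$ as the span of the tensors $w^{\otimes d}$ with $w\in\C^3$ and $w\cdot w=0$, and take for $\iota$ the transpose, under the dot product, of $w^{\otimes d}\otimes\be_i\mapsto w_i\,w^{\otimes(d-1)}$.
For null vectors $z$ and $w$, the transpose of $\sigma$ sends $zz^T\otimes w^{\otimes d}$ to $2(z\cdot w)\,w^{\otimes(d-1)}\otimes z$.
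It is surjective, because for $w\ne0$, the null vectors $z$ with $z\cdot w\ne0$ span $\C^3$.

By the Clebsch-Gordan rule, $\sigma$ therefore identifies $\tau_{d-1}\otimes\C^3$ with the sum of the $\tau_\ell\subset\p\otimes\tau_d$ having $\ell\le d$.
Under this identification, $\sigma_0$ is a non-zero multiple of the projection to $\tau_d$.
So \eqref{eq:sigma} holds for some $a$ exactly when $\phi$ is minimal.
\end{proof}

If $M\subset\cA$, then $B=A^*$ and \eqref{eq:Sum} give
\begin{equation}
\label{eq:Rea}
	2\Re a(\phi)=1-d.
\end{equation}

\section{Going Down}

\begin{prop}
\label{prop:Down}
Let $M\ne0$ be a subquotient of $\cP_{\mu,\chi}$, for any $\mu\in\C^3$, with minimal $K$-type $d\ge1$.
Then $A$ has an eigenvalue on $(M\otimes\C^3)(d-1)$, and every such eigenvalue is a coordinate $\mu_i$ satisfying
\[ \mu_j-\mu_i=d-1 \qquad\text{for some } j. \]
If $d=1$, then $\chi=\chi_i$ for some $i$, and the only eigenvalue is that $\mu_i$.
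\end{prop}
\begin{proof}
The space $(M\otimes\C^3)(d-1)$ is non-zero, finite-dimensional and contained in $M(d)\otimes\C^3$.
So $A+B=1-d$ on it, and an eigenvector of $A$ is also an eigenvector of $B$.
By lemma \ref{lem:Cubic}, the two eigenvalues are of the form $\mu_i$ and $-\mu_j$.

If $d=1$, then \eqref{eq:SmallTypes} shows that $\chi$ is some $\chi_i$, and that only the $i$-th quotient in lemma \ref{lem:Cubic} can contain $\tau_0$.
\end{proof}

\begin{cor}
\label{cor:Irred}
If $\mu$ is standard for $d_0$, then $R=R_{d_0,\mu}$ is irreducible and $\phi_R$ is minimal.
For $d_0\ge2$, we have $a(\phi_R)=\mu_2$.
\end{cor}
\begin{proof}
The map $\phi_R$ is minimal because $R$ contains $\tau_{d_0}$ once and no smaller $K$-type.
Let $d\ge d_0$ be the minimal $K$-type of a non-zero subquotient of $R$.
If $d_0\le1$, then $\Re(\mu_j-\mu_i)<1$ for all $i,j$, so the proposition gives $d\le1$, and $d=d_0$ by \eqref{eq:SmallTypes}.
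If $d_0\ge2$, then $\Re(\mu_j-\mu_i)\le d_0-1$, with equality only for $(j,i)=(1,2)$.
So again $d=d_0$, and the eigenvalue is $\mu_2$.

Thus every non-zero subquotient of $R$ contains $\tau_{d_0}$.
Since $\tau_{d_0}$ occurs only once, a submodule and its quotient cannot both be non-zero.
\end{proof}

\section{Going Up}
\label{sect:GoingUp}

In this section, the identity matrix acts by zero on all modules.

\begin{prop}
\label{prop:Up}
Suppose $M$ is generated by the image of a minimal $\phi$ of weight $d\ge2$.
Then $M$ contains $\tau_d$ exactly once, and no smaller $K$-type.
\end{prop}
\begin{proof}
The $K$-stable subspaces $M_r=\sum_{j\le r}\p^j\phi(\tau_d)$ exhaust $M$.
We show that for $r\ge1$, the quotient $M_r/M_{r-1}$ contains no $\tau_\ell$ with $\ell\le d$.

Consider the natural surjection $\p^{\otimes r}\otimes\tau_d\to M_r/M_{r-1}$.
Let $Z\cong M_r/M_{r-1}$ be the orthogonal complement of its kernel, for the product of $K$-invariant inner products on $\p$ and $\tau_d$.
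Commutators of elements of $\p$ lie in the complexified Lie algebra of $K$, so the surjection is symmetric in the $r$ factors $\p$, and hence so are the elements of $Z$.
Since $\phi$ is minimal, $m_\phi$ sends the summands $\tau_\ell$ with $\ell\le d$ into $M_0$, and hence
\begin{equation}
\label{eq:Z}
	Z\subset\p^{\otimes(r-1)}\otimes(\tau_{d+1}\oplus\tau_{d+2}).
\end{equation}

Let $T_i$ be the operator $T$ applied to the $i$-th factor $\p$ and to $\tau_d$, and let $\Delta'$ be the Laplacian of $K$ on $\p^{\otimes r}$.
Then $\Delta_K=d(d+1)+\Delta'+2\sum T_i$, so by symmetry,
\[ \innerprod{\Delta_Kz,z}=d(d+1)\innerprod{z,z}+\innerprod{\Delta'z,z}+2r\innerprod{T_rz,z}, \qquad z\in Z. \]
By \eqref{eq:T}, the eigenvalues of $T_r$ on the right side of \eqref{eq:Z} are $d-2$ and $2d$.
So the last two terms are non-negative.

It follows that a copy of $\tau_\ell$ in $Z$ with $\ell\le d$ is killed by $\Delta'$.
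It is then of the form $s\otimes\tau_d$ for a $K$-invariant $s\ne0$ in $\p^{\otimes r}$.
Applying a suitable linear functional to the first $r-1$ factors gives $X\ne0$ in $\p$ with $X\otimes\tau_d\subset\tau_{d+1}\oplus\tau_{d+2}$.
The $X$ with this property form a $K$-stable subspace, which must be all of $\p$.
This is impossible, as $\p\otimes\tau_d$ contains $\tau_d$.
\end{proof}

\begin{cor}
\label{cor:Unique}
Let $H$ and $H'$ be irreducible modules with minimal maps $\phi$ and $\phi'$ of the same weight $d\ge2$.
If $a(\phi)=a(\phi')$, then $H\cong H'$.
\end{cor}
\begin{proof}
By lemma \ref{lem:Minimal}, the map $(\phi,\phi')$ into $H\oplus H'$ is minimal.
The submodule it generates contains $\tau_d$ once, so it is proper.
It projects onto both factors, so it is the graph of an isomorphism.
\end{proof}

\section{The structure of the cusp forms}

\subsection{The minimal-weight forms}
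\label{sect:ClassProof}
Beyond unitarity, we need one consequence of cuspidality.

\begin{lem}
\label{lem:Generic}
Let $H$ be a cuspidal module which is a subquotient of $\cP_{\mu,\chi}$.
The minimal polynomial of $A$ on $H\otimes\C^3$ is $\prod_j(X-\mu_j)$, and $-\wbar{\mu}$ is a permutation of $\mu$.
\end{lem}
\begin{proof}
By the Fourier expansion and the Iwasawa decomposition, the functional $\lambda(h)=h_n(y)$ is non-zero on $H$ for some $n\in\N^2$ and $y\in Y^+$.
It satisfies
\[ \lambda\circ E_{1,3}=0, \qquad \lambda\circ E_{2,3}=2\pi in_1y_1\lambda, \qquad \lambda\circ E_{1,2}=2\pi in_2y_2\lambda. \]
For a monic quadratic $q$, the coefficient of $\be_3$ in $q(A)(h\otimes\be_1)$ is $\sum_jE_{j,3}E_{1,j}h$ plus a multiple of $E_{1,3}h$.
Since $E_{3,3}E_{1,3}=E_{1,3}(E_{3,3}-1)$, this is congruent to $E_{2,3}E_{1,2}h$ modulo $E_{1,3}H$.
Applying $\lambda$ shows that $q(A)\ne0$, and the first claim follows from lemma \ref{lem:Cubic}.
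The adjoint of the identity for $B$ in that lemma is $\prod_j(A+\wbar{\mu_j})=0$, which gives the second.
\end{proof}

\begin{prop}
\label{prop:Class}
Let $H$ be a cuspidal module and $\phi:\tau_d\to H$ minimal.
Then $H\cong R_{d,\mu}$ for some $\mu$ which is standard for $d$.
Here $a(\phi)=\mu_3$ if $d=1$, and $a(\phi)=\mu_2$ if $d\ge2$.
\end{prop}
\begin{proof}
If $d\ge2$, then by \eqref{eq:Rea} there is a standard $\mu$ with $\mu_2=a(\phi)$, and corollaries \ref{cor:Irred} and \ref{cor:Unique} give $H\cong R_{d,\mu}$.

Let $d\le1$, and realize $H$ as a subquotient of some $\cP_{\mu,\chi}$.
By \eqref{eq:SmallTypes}, its minimal $K$-type is $d$.
If $d=0$, then $\chi$ is trivial, and some $\mu_i$ is imaginary because the involution $z\mapsto-\wbar{z}$ permutes the three coordinates.
If $d=1$, then $\chi=\chi_i$ and $a(\phi)=\mu_i$ by proposition \ref{prop:Down}, and this is imaginary by \eqref{eq:Rea}.
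By theorem \ref{thm:ext}, part 3, we may take $i=3$, so that $\chi$ is as in \eqref{eq:Table}.
By lemma \ref{lem:Generic}, either $\Re\mu=0$ or, after possibly exchanging $\mu_1$ and $\mu_2$,
\[ \mu=(x+it,-x+it,-2it), \qquad x>0. \]
It remains to show $x<\frac12$ in the second case, for then in both cases $\cP_{\mu,\chi}=R_{d,\mu}$ is irreducible and hence isomorphic to $H$.

The $\mu_j$ are now distinct.
By lemmas \ref{lem:Cubic} and \ref{lem:Generic}, the module $Q=\ker(A-\mu_2)$ is a non-zero direct summand of $H\otimes\C^3$ and a subquotient of $\cP_{\mu+\be_2,\chi\chi_2}$.
Let $\ell$ be its minimal $K$-type.
The identity $Xh\otimes w=X(h\otimes w)-h\otimes Xw$ shows that $\phi(\tau_d)\otimes\C^3$ generates $H\otimes\C^3$.
This subspace therefore has a non-zero projection to $Q$, and so $\ell\le d+1\le2$.

For a unit vector $z\in Q(\ell)$, equation \eqref{eq:Sum} gives
\[ -2x=2\Re\innerprod{Az,z}=\innerprod{(A+B)z,z}\ge-\ell, \]
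with equality only if $z\in H(\ell+1)\otimes\C^3$.
In particular $\ell\ge1$.
If $2x=\ell$, then an embedding $\tau_\ell\to Q$ has the form $\varphi^\flat$ for some $\varphi:\tau_{\ell+1}\to H$.
By lemma \ref{lem:Minimal}, $\varphi$ is minimal of weight $\ell+1\ge2$, so by proposition \ref{prop:Up}, $H$ cannot contain $\tau_d$.
This contradiction shows that
\[ 2x<\ell\le2. \]
Hence the real parts $x$, $1-x$, $0$ of the coordinates of $\mu+\be_2$ differ by less than one.
Proposition \ref{prop:Down}, applied to $Q$, now gives $\ell=1$, and so $x<\frac12$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:Class}]
The projections of $\Phi$ to the cuspidal modules are orthogonal elements of $\cA^{d_0}_\mu$, so only finitely many are non-zero.
These are minimal, and for $d_0\ge1$, they share the eigenvalue $a(\Phi)$.
By proposition \ref{prop:Class}, each generates a module $R_{d_0,\mu'}$, where $\mu'$ is a standard permutation of $\mu$.
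These modules are all isomorphic.
Indeed, for $d_0\ge2$ the number $a(\Phi)$ determines $\mu'$, and for $d_0\le1$ we apply theorem \ref{thm:ext}, part 3, noting that $\mu'_3=a(\Phi)$ when $d_0=1$.

Reorder $\mu$ to be one of the $\mu'$, and let $R=R_{d_0,\mu}$.
Adding suitably scaled isomorphisms gives an embedding
\begin{equation}
\label{eq:L}
	\cL:R\to\cA, \qquad \cL\phi_R=\Phi.
\end{equation}
For $n_1n_2\ne0$, both $h\mapsto(\cL h)_n$ and $h\mapsto\cJ_\mu h(\tilde{n}\,\cdot)$ are homomorphisms $R\to\cW_n$, and the second is non-zero by lemma \ref{lem:Whitt}.
By multiplicity one, there are constants $c_\Phi(n)$ with
\begin{equation}
\label{eq:AllCoeffs}
	(\cL h)_n(g)=c_\Phi(n)\,\cJ_\mu h(\tilde{n}g) \qquad\text{for all }h\in R.
\end{equation}
Apply this to the entries of $\phi_R$ and use \eqref{eq:nShift}.
The remaining Fourier coefficients are zero.
\end{proof}

An embedding \eqref{eq:L} exists for every ordering of $\mu$ that satisfies the conclusion of theorem \ref{thm:Class}.
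The reason is that a non-zero $\Phi_n$ then generates a module isomorphic both to $R_{d_0,\mu}$ and to the irreducible module generated by $\Phi$.

\subsection{The cuspidal spectral expansion}
\label{sect:ExpandProof}
We now prove theorem \ref{thm:Expand}.

Each cuspidal module contains a minimal form, namely an eigenvector of $Y^0$ at its minimal $K$-type, and this form is unique up to a scalar by proposition \ref{prop:Class}.
Every element of $\cA^{d_0*}_\mu$ is a finite sum of such forms, so choosing one from each cuspidal module gives a possible $\cS_3$.

For any choice of $\cS_3$, let $H_\Phi=\cL R$ be the irreducible module generated by $\Phi\in\cS_3$.
The orthogonal projection $H_\Phi\to H_{\Phi'}$ is a homomorphism.
If it is non-zero, then $\Phi$ and $\Phi'$ lie in the same $\cA^{d_0*}_\mu$ and $\Phi$ projects to a non-zero multiple of $\Phi'$, which forces $\Phi=\Phi'$.
So the $H_\Phi$ are orthogonal.
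Their sum contains the minimal form of every cuspidal module, hence the whole module, and we conclude that
\begin{equation}
\label{eq:Decomp}
	L^2_{\mathrm{cusp}}(\Gamma\backslash G)=\widehat{\bigoplus_{\Phi\in\cS_3,\ d\ge0}}H_\Phi(d).
\end{equation}

Next we fix $\Phi$ and identify the two series attached to it.
By \eqref{eq:AllCoeffs} and the Fourier expansion, the rows $\abs{m}\ge\kappa$ of $\Phi^d$ are the images under $\cL$ of the corresponding rows of $\Sigma^d_\chi I^d(\cdot,\mu)$.
Since each $R(d)$ is finite-dimensional, there is a unique linear map $\Theta:\cP_{-\wbar{\mu},\chi}\to R$ with
\begin{equation}
\label{eq:Theta}
	\innerprod{\cL h,\cL\Theta h'}=(h,h')_K \qquad\text{for all }h\in R.
\end{equation}
Both pairings are invariant, so $\Theta$ is a homomorphism.
Its kernel is $F$, so it induces an isomorphism $\cP_{-\wbar{\mu},\chi}/F\cong R$.
By lemma \ref{lem:Whitt} and multiplicity one, $\cJ_{-\wbar{\mu}}=c\,\cJ_\mu\Theta$ for a constant $c$.
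Using \eqref{eq:AllCoeffs} and the Fourier expansion once more, we find
\begin{equation}
\label{eq:Tilde}
	\wtilde{\Phi}^d=c\,\cL\Theta\paren{\Sigma^d_\chi I^d(\cdot,-\wbar{\mu})}.
\end{equation}
By \eqref{eq:Theta}, the left side of \eqref{eq:Norm} is $\wbar{c}\,\ff\,\ff^T$.
The normalization therefore says precisely that $c=1$.

The entries of $\wtilde{\Phi}^d$ lie in $H_\Phi(d)$, so the term $(\Phi,d)$ of the theorem is unchanged if we replace $f$ by its orthogonal projection to $H_\Phi(d)$.
Write this projection as $\cL h$ with $h\in R(d)$.
By \eqref{eq:Theta} and \eqref{eq:Tilde},
\[ \int_{\Gamma\backslash G}f(g')\wbar{\wtilde{\Phi}^d(g')}^Tdg'=\int_Kh(k)\wbar{\Sigma^d_\chi\cD^d(k)}^Tdk=:\widehat{h}, \]
and the columns $\abs{m}<\kappa$ of $\widehat{h}$ are zero.
Schur orthogonality on $K$ and \eqref{eq:PS} give
\[ h(g)=(2d+1)\Tr\paren{\Sigma^d_\chi I^d(g,\mu)\,\widehat{h}}, \]
in which only the rows $\abs{m}\ge\kappa$ appear.
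Applying $\cL$ shows that the term $(\Phi,d)$ equals $\cL h$.
With \eqref{eq:Decomp}, this proves the expansion in $L^2$.

Finally, let $f\in\cA$.
The operator $D=\sum_{i,j}E_{i,j}^2=\Omega-\Delta_K$ is elliptic on $G$, symmetric on $\cA$, and scalar on each $H_\Phi(d)$.
Applying $D^N$ termwise to the expansion of $f$ thus gives the expansion of $D^Nf\in\cA$, which converges unconditionally in $L^2$.
By the interior elliptic estimate and Sobolev's lemma, the expansion of $f$ converges locally uniformly in every order of summation, and in particular absolutely at each point.
\qed

\end{document}
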